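\documentclass[amsfonts,amsmath,aps,nofootinbib,preprint]{revtex4}

\begin{document}

\title{The linear delta expansion of the O'Raifeartaigh model to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superspace linear delta expansion of the O'Raifeartaigh effective potential has been optimized analytically at first order and numerically at second order. We treat every order. At order $\delta^{2L-1}$, the fastest apparent convergence and minimal sensitivity criteria have a common closed-form solution, which gives the $L$-loop potential. For the four-dimensional model with supersymmetric ultraviolet and infrared cutoffs, we prove that this sequence diverges. We then add one variational parameter, a wave-function factor that grows as the square root of the order $k$. We prove that the same supergraphs then give approximants that converge to the exact effective potential of the cutoff theory, at arbitrarily strong coupling, with error $O(\sqrt k\,e^{-c\sqrt k})$.
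\end{abstract}

\maketitle

In O'Raifeartaigh models \cite{OR}, the classical potential has a flat direction, and quantum corrections select the vacuum. Whether \textit{R} symmetry is broken along with supersymmetry (SUSY) is usually decided from the one-loop Coleman-Weinberg potential \cite{CW,Shih}. Beyond one loop, the potential of the minimal model has been computed in superspace at two loops \cite{twoloop}. The K\"ahler potential of general renormalizable chiral models is known at three loops \cite{Martin}.

The linear delta expansion (LDE) \cite{LDE} aims to go beyond fixed-order perturbation theory. It introduces variational parameters and fixes them by the principle of minimal sensitivity (PMS) or by the fastest apparent convergence (FAC) criterion \cite{PMS}. Abdalla, Helay\"el-Neto, Nedel and Senise formulated it in superspace \cite{AHNS0} and applied it to the O'Raifeartaigh model \cite{AHNS}. They found that, at first order, both criteria give the Coleman-Weinberg potential. They left open whether the criteria agree at higher orders, and did not expect simple analytic solutions there. The second order was later renormalized \cite{ren} and optimized numerically \cite{second}. To our knowledge, no higher order has been treated, and it has not been established whether the superspace LDE approaches the exact potential.

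The convergence proofs for the LDE known to us concern bosonic quartic models, with a trial mass that grows with the order \cite{SZJ,BDJ0,GKS}. For connected quantities, they cover zero and one dimensions \cite{GKS,BDJ,AJP}; see also the related construction for a matrix model in \cite{Sazonov}. We borrow two ideas from this work. One is the order-dependent parameter. The other, due to Bender, Duncan and Jones \cite{BDJ}, is to control the connected series through the zeros of a truncated partition function. The O'Raifeartaigh model needs different estimates, because its potential has flat directions and its fermionic Pfaffian has no guaranteed sign. We also want the interpolation to respect SUSY.

In this paper we solve the optimization problem of \cite{AHNS} at all odd orders, show that the resulting sequence diverges, and construct a supersymmetric LDE that converges. In Sec.~I we derive the expansion at arbitrary order. In Sec.~II we write the cutoff O'Raifeartaigh model as a finite-dimensional integral. In Sec.~III we study the FAC and PMS criteria, and in Sec.~IV we present the convergent expansion. Section~V contains concluding remarks. The estimates behind the divergence and convergence theorems are given in two Appendices.

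\section{The Linear Delta Expansion at Arbitrary Order}

Consider chiral superfields with canonical K\"ahler potential and a cubic superpotential $W$. We split them into a constant background and a fluctuation,
\begin{equation}
\phi_i=z_i+\theta^2h_i+\eta_i \ .
\end{equation}
To have an exact quantity with which to compare the expansion, we work on a Euclidean four-torus of side $\ell$, with all components periodic. We keep in $\eta_i$ only the momenta $0<|p|\le\Lambda$. SUSY acts linearly and commutes with translations, so a momentum cutoff preserves it (see, e.g., \cite{BV}). We write $p_0=2\pi/\ell$ and assume $\Lambda\ge\sqrt2\,p_0$, so that three allowed momenta can add up to zero.

Terms linear in $\eta$ integrate to zero. The fluctuations therefore have the superpotential
\begin{equation}
\frac12\nu^*_{ij}\eta_i\eta_j+\frac1{3!}g_{ijk}\eta_i\eta_j\eta_k \ ,\qquad
\nu^*_{ij}=W_{ij}(z)+\theta^2g_{ijk}h_k \ ,
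\end{equation}
where the star labels the true mass superfield. Let $Z$ be the functional integral over $\eta$, normalized to one in the free supersymmetric theory. The effective potential is the classical potential plus the quantity $V$ defined by
\begin{equation}
Z=e^{-\ell^4V} \ . \label{defV}
\end{equation}
This is the superfield version of the constraint effective potential \cite{OWY}. A line whose removal disconnects a vacuum graph would carry zero momentum, and so is absent. Hence the expansion of $V$ consists exactly of the one-particle irreducible (1PI) supergraphs.

Let $V_L(\nu)$ be the sum of the $L$-loop supergraphs with an arbitrary constant chiral mass superfield $\nu_{ij}$. We regard $\nu$ as a vector of real components. The function $V_L$ is analytic wherever the scalar quadratic form is positive definite. It vanishes if $\nu$ has no $\theta^2$ component \cite{vac}.

The LDE uses the Lagrangian
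\begin{equation}
{\cal L}^\delta=\delta{\cal L}+(1-\delta){\cal L}_0 \ . \label{LDE}
\end{equation}
In the scheme of \cite{AHNS}, ${\cal L}_0$ is a free Lagrangian with a trial mass superfield $\nu$, and the classical potential is kept out of the optimization. The fluctuations then have couplings $\delta g_{ijk}$ and mass $\nu+\delta\Delta$, where $\Delta=\nu^*-\nu$. An $L$-loop vacuum graph has $2L-2$ cubic vertices. Thus, as a formal series,
\begin{equation}
V(\delta)=\sum_{L\ge1}\delta^{2L-2}\,V_L(\nu+\delta\Delta)=\sum_{k\ge0}c_k\,\delta^k \ .
\end{equation}
With $n_L=k-2L+2$, the coefficient $c_k$ and the approximant $V^{(k)}=c_0+\dots+c_k$ are
\begin{equation}
c_k=\sum_{L:\,n_L\ge0}\frac{(\Delta\cdot\partial)^{n_L}}{n_L!}V_L(\nu) \ ,\qquad
V^{(k)}=\sum_{L:\,n_L\ge0}\ \sum_{j=0}^{n_L}\frac{(\Delta\cdot\partial)^{j}}{j!}V_L(\nu) \ . \label{master}
\end{equation}
Here $\partial=\partial/\partial\nu$ acts only on $V_L$. Every diagram with insertions or external legs is thus a derivative of a vacuum diagram.

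\section{The O'Raifeartaigh Model with a Cutoff}

We now take
\begin{equation}
{\cal L}=\int d^4\theta\,\bar\phi_i\phi_i-\left[\int d^2\theta\left(\xi\phi_0+m\phi_1\phi_2+g\phi_0\phi_1^2\right)+h.c.\right] ,
\end{equation}
with $m>0$ and $g\ne0$. The background enters the fluctuation Lagrangian through
\begin{equation}
\mu_i=a_i+\theta^2b_i=2g\,(z_i+\theta^2h_i) \ ,\qquad i=0,1 \ .
\end{equation}
That Lagrangian is the sum of three terms,
\begin{align}
{\cal L}_{\rm free}&=\int d^4\theta\,\bar\eta_i\eta_i-\left[\int d^2\theta\,m\eta_1\eta_2+h.c.\right] ,\nonumber\\
{\cal L}_\mu&=-\int d^2\theta\left(\mu_1\eta_0\eta_1+\tfrac12\mu_0\eta_1^2\right)+h.c. \ ,\qquad
{\cal L}_g=-\int d^2\theta\,g\,\eta_0\eta_1^2+h.c.
\end{align}
We shall need the partition function ${\cal Z}(\zeta,\delta)$ of $\zeta{\cal L}_{\rm free}+{\cal L}_\mu+\delta{\cal L}_g$. The exact theory has $Z={\cal Z}(1,1)$.

Let $\eta_i$ have components $(A_i,\psi_i,F_i)$. As usual in Euclidean space, the auxiliary fields are integrated first, along $F_i=iG_i$, $\bar F_i=i\bar G_i$. The superfield $\eta_2$ appears only in ${\cal L}_{\rm free}$. Integrating over $G_2$ produces $\zeta m^2|A_1|^2$, integrating over $A_2$ produces $\zeta m^2|G_1|^2/p^2$, and similarly for $\psi_2$. The determinants cancel. The net effect is to multiply the kinetic term of $\eta_1$ by $\kappa=1+m^2/p^2$.

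Collect the remaining bosonic modes in a real vector $x\in\mathbb R^{2N}$, where $N$ is four times the number of allowed momenta. We normalize it by
\begin{equation}
|x|^2=\|\partial A_0\|^2+\|G_0\|^2+\|\kappa^{1/2}\partial A_1\|^2+\|\kappa^{1/2}G_1\|^2 ,
\end{equation}
with $\|\cdot\|$ the $L^2$ norm on the torus. Then
\begin{equation}
{\cal Z}(\zeta,\delta)=\pi^{-N}\int d^{2N}x\;Q(\zeta,\delta x)\,\exp\left[-\zeta|x|^2-q(x)-i\delta\,T(x)\right] , \label{Zint}
\end{equation}
where
\begin{align}
q&=i\int\left[a_1(G_0A_1+G_1A_0)+a_0G_1A_1+c.c.\right]+\int\left[b_1A_0A_1+\tfrac12b_0A_1^2+c.c.\right] ,\nonumber\\
T&=\int\left[g\,(G_0A_1^2+2G_1A_0A_1)+c.c.\right] .
\end{align}
The factor $Q$ is the Pfaffian of the $2N\times2N$ fermion matrix, divided by its free value at $\zeta=1$. It has the form
\begin{equation}
Q(\zeta,y)=\sum_{j=0}^N\zeta^{N-j}Q_j(y) \ ,\qquad Q_0=1 \ ,\qquad \deg Q_j\le j \ . \label{Qform}
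\end{equation}

Two bounds will be used throughout. First, the $a_i$ terms of $q$ are imaginary, so
\begin{equation}
{\rm Re}\,q(x)\ge-\beta|x|^2 \ ,\qquad
\beta=\frac{|b_0|}{m^2+p_0^2}+\frac{|b_1|}{p_0\sqrt{m^2+p_0^2}} \ . \label{beta}
\end{equation}
We assume the stability condition $\beta<1$ and write $\gamma=1-\beta$. It places no restriction on $z_0$ or $z_1$. For $h_1=0$, it holds in every volume if $|2gh_0|\le m^2$. At the classical value $|h_0|=|\xi|$, this is the usual phase $|2g\xi|\le m^2$ of the model.

Second, $T$ is real and obeys
\begin{equation}
|T(x)|\le C|x|^3 \ ,\qquad C=2C_S|g| \ . \label{Sob}
\end{equation}
Here $C_S$ is the constant in the Sobolev inequality $\|A\|_{L^4}^2\le C_S\|\partial A\|^2$ for functions of zero mean. Indeed, H\"older's inequality gives
\[
|T|\le2C_S|g|\left(\|G_0\|\,\|\partial A_1\|^2+2\|G_1\|\,\|\partial A_0\|\,\|\partial A_1\|\right) ,
\]
and the bracket is at most $4|x|^3/3\sqrt3<|x|^3$. The Sobolev inequality is scale invariant in four dimensions, so $C$ depends on neither $\ell$ nor $\Lambda$.

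We also need the first two loop orders. For $a_0=b_1=0$,
\begin{equation}
V_1=\frac1{2\ell^4}\sum_p\ln\left[1-\frac{|b_0|^2}{(p^2+m^2+|a_1|^2)^2}\right] . \label{V1}
\end{equation}
This is the cutoff form of the potential found in \cite{AHNS}, up to the overall sign used there.

Now set $a_1=0$ as well, and write $E=p^2+m^2$. The scalar propagators are $\langle A_0\bar A_0\rangle=1/p^2$ and $\langle A_1\bar A_1\rangle=D=E/(E^2-|b_0|^2)$. Four graphs contribute at two loops:
\begin{equation}
V_2=\frac{|g|^2}{\ell^8}\sum_{p_1+p_2+p_3=0}\left[2D_1D_2+\frac{4p_2^2D_1}{p_3^2E_2}+\frac{8\,p_2\!\cdot\!p_3\,D_1}{p_3^2E_2}+\frac{4\,p_1\!\cdot\!p_2}{p_3^2E_1E_2}\right] ,
\end{equation}
where $D_j=D(p_j)$ and $E_j=E(p_j)$. Their lines are, in order, $G_0A_1A_1$, $G_1A_0A_1$, $A_1\psi_0\psi_1$ and $A_0\psi_1\psi_1$. Put
\[
D=\frac1E+\chi \ ,\qquad \chi=\frac{|b_0|^2}{E\,(E^2-|b_0|^2)} \ .
\]
The terms without $\chi$ cancel on symmetrizing in $p_1\leftrightarrow p_2$, as SUSY requires. What remains is
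\begin{equation}
V_2=\frac{|g|^2}{\ell^8}\sum_{p_1+p_2+p_3=0}\left[2\chi_1\chi_2+\frac{4p_1^2\,\chi_1}{p_3^2E_2}\right] , \label{V2}
\end{equation}
which is strictly positive for $b_0\neq0$.

\section{The Effective Potential from the FAC and PMS Criteria}

At order $k$, the FAC criterion is $c_k=0$ and the PMS criterion is $\partial V^{(k)}/\partial\nu=0$. Differentiate (\ref{master}), remembering that $\Delta=\nu^*-\nu$. The derivative of the factors $\Delta$ in the $j$th term cancels the derivative of $V_L$ in the $(j-1)$th term. Only the last term of each inner sum survives:
\begin{equation}
\frac{\partial V^{(k)}}{\partial\nu}=\sum_{L:\,n_L\ge0}\frac{(\Delta\cdot\partial)^{n_L}}{n_L!}\,\frac{\partial V_L}{\partial\nu} \ . \label{grad}
\end{equation}
If $k$ is odd, every $n_L$ in these sums is at least one. Both $c_k$ and (\ref{grad}) then vanish at $\Delta=0$. This proves the following statement, for any cubic superpotential.

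\medskip\noindent
\textbf{Theorem 1.} \textit{At every odd order $k=2L-1$, the choice $\nu=\nu^*$ solves both the FAC and the PMS equations, and gives}
\begin{equation}
V^{(2L-1)}=V_1(\nu^*)+\dots+V_L(\nu^*) \ . \label{loops}
\end{equation}

The case $L=1$, $z_0=h_1=0$ is the result of \cite{AHNS}. The case $L=2$ solves in closed form the third-order FAC equation proposed there. Only the smoothness of the $V_L$ was used, so the theorem also holds without our cutoffs at any order at which these functions exist and are smooth.

At even order $k=2L-2$, the point $\Delta=0$ gives $c_k=V_L$ and $\partial V^{(k)}/\partial\nu=\partial V_L/\partial\nu$. It is then not a solution in general, and the two criteria can disagree.

To see this, take $k=2$, $a_0=a_1=b_1=0$ and $g,b_0>0$, and vary only the real trial value of $b_0$. Write $V_2=g^2v$, and let primes denote derivatives with respect to this parameter. The two equations are
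\begin{equation}
{\rm FAC}:\ \ \tfrac12\Delta^2V_1''+g^2v=0 \ ,\qquad
{\rm PMS}:\ \ \tfrac12\Delta^2V_1'''+g^2v'=0 \ .
\end{equation}
By (\ref{V1}) and (\ref{V2}), $V_1''$ and $V_1'''$ are negative, while $v$ and $v'$ are positive. For small $g$ at fixed $b_0$, there are therefore real roots $\Delta=gy+O(g^2)$, with $y^2=-2v/V_1''$ for FAC and $y^2=-2v'/V_1'''$ for PMS. They give
\begin{equation}
V^{(2)}=V_1(\nu^*)+V_2(\nu^*)-g^3\left(\tfrac16y^3V_1'''+y\,v'\right)+O(g^4) \ .
\end{equation}
As $b_0\to0$, the bracket is of exact order $b_0^2$ for FAC and of exact order $b_0$ for PMS. The two results differ, and each contains a $g^3$ term that the true potential does not have.

The common solution (\ref{loops}) has no such spurious terms. However, it does not approach the exact potential.

\medskip\noindent
\textbf{Theorem 2.} \textit{Let $z_0=z_1=h_1=0$ and $0<|b_0|<m^2+p_0^2$. Then $\limsup_{L\to\infty}|V_L|^{1/L}=\infty$ for every $g\ne0$. In particular, the optimized sequence (\ref{loops}) is unbounded.}
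\medskip

This background is the \textit{R}-symmetric point of the flat direction. Divergence proofs for bosonic theories use the fact that all graphs of a given order have the same sign \cite{Jaffe}. That argument is not available here, since bosonic and fermionic graphs cancel completely at $b_0=0$. In Appendix A we show instead that a convergent loop expansion would force $Z$ to be a polynomial in the coupling. We also show that $Z$ is bounded for real coupling. It would then be constant, which contradicts (\ref{V2}).

\section{A Convergent Expansion}

We keep the optimized background masses of Theorem 1 and add a single parameter $\Omega=1+\omega$, with $\omega\ge0$, by choosing
\begin{equation}
{\cal L}_0=\Omega\,{\cal L}_{\rm free}+{\cal L}_\mu \ .
\end{equation}
The interpolation (\ref{LDE}) becomes
\begin{equation}
{\cal L}^\delta=\zeta\,{\cal L}_{\rm free}+{\cal L}_\mu+\delta\,{\cal L}_g \ ,\qquad \zeta=1+\omega(1-\delta) \ . \label{new}
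\end{equation}
It is still linear in $\delta$, and the added term is supersymmetric. For $\omega=0$ it reproduces (\ref{loops}).

No new supergraphs are needed. The rescaling $\eta\to\eta/\sqrt\zeta$ has unit Jacobian. It leaves $m$ unchanged and sends $\mu_i\to\mu_i/\zeta$ and $g\to g/\zeta^{3/2}$. Regard $V_L$ as a function of $\mu=(\mu_0,\mu_1)$ at fixed $m$ and $g$. Then
\[
V(\delta)=\sum_{L\ge1}\delta^{2L-2}\zeta^{3-3L}V_L(\mu/\zeta) \ .
\]
Since $\zeta=\Omega-\omega\delta$, the approximant of order $k$ is
\begin{equation}
V^{(k)}=\sum_{L=1}^{\lfloor k/2\rfloor+1}\ \sum_{j=0}^{k-2L+2}\frac{(-\omega)^j}{j!}\,\frac{\partial^j}{\partial\Omega^j}\left[\Omega^{3-3L}\,V_L(\mu/\Omega)\right] . \label{Vk}
\end{equation}

The same supergraphs determine $Z^{(k)}$, the Taylor polynomial of degree $k$ of $e^{-\ell^4V(\delta)}$ evaluated at $\delta=1$. We write ${\cal Z}(\zeta)={\cal Z}(\zeta,1)$ and
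\begin{equation}
\sigma_0=C\sqrt{8/\gamma} \ .
\end{equation}

\medskip\noindent
\textbf{Theorem 3.} \textit{Let $g\ne0$, $z_0$ and $z_1$ be arbitrary, and let $\beta<1$. In the following, $K$ is independent of $k$ and $\omega$.}

\textit{(i) For all $k\geq1$ and $\omega\ge\max(1,\sigma_0\sqrt k)$,}
\begin{equation}
|Z^{(k)}-Z|\le K\,\omega\,e^{-\gamma k/5\omega} \ . \label{mainZ}
\end{equation}

\textit{(ii) Suppose that ${\cal Z}(\zeta)$ has no zero with ${\rm Re}\,\zeta\ge1$. Then there are $\lambda>0$ and $\omega_0$ such that, for $\omega\ge\max(\omega_0,\sigma_0\sqrt k)$,}
\begin{equation}
|V^{(k)}-V|\le K\,\omega\,e^{-\lambda k/\omega} \ . \label{mainV}
\end{equation}

\textit{(iii) The hypothesis of (ii) holds, with $\lambda=\gamma/5$, for any $g$ if $|b_0|$ and $|b_1|$ are small enough. It also holds, with the same $\lambda$, for any fixed $\mu_i$ with $\beta<1$ if $|g|$ is small enough.}
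\medskip

The proof is given in Appendix B. The mechanism can be read from (\ref{Zint}). With the auxiliary fields kept, the bosonic interaction is a pure phase for real $\delta$. No positivity of the quartic potential is needed, so the flat directions cause no difficulty.

Choose $\omega=\sigma\sqrt k$ with $\sigma\ge\sigma_0$. Whenever the exact potential is finite, that is, whenever $Z\ne0$, part (i) gives
\begin{equation}
-\ell^{-4}\ln Z^{(k)}=V+O\!\left(\sqrt k\;e^{-\gamma\sqrt k/5\sigma}\right) . \label{rate}
\end{equation}
This holds at any coupling and requires no information on complex zeros. Parts (ii) and (iii) say when the 1PI sums (\ref{Vk}) can be used directly, without exponentiating them. For $h_1=0$ and $|b_0|<m^2$, we may use $\gamma=1-|b_0|/m^2$. The threshold $\sigma_0$ and the exponent in (\ref{rate}) are then independent of both cutoffs.

Expanding in the auxiliary fields also removes the hypothesis of (ii). As shown in Appendix B, the bound (\ref{mainV}) is uniform when $b_i$ and $\bar b_i$ vary independently in a small complex polydisc, where we may take $\gamma=1/2$. Cauchy's formula then gives the following.

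\medskip\noindent
\textbf{Corollary 1.} \textit{Let $\omega=\sigma\sqrt k$ with $\sigma\ge4C$. For all $g\ne0$, $z_0$ and $z_1$, every Taylor coefficient of (\ref{Vk}) in $h_i,\bar h_i$ at $h=0$ converges to the corresponding coefficient of the exact potential. In particular, this holds for the effective K\"ahler metric, which is determined by the coefficients of $h_i\bar h_j$.}
\medskip

The method also extends to generalized O'Raifeartaigh models, such as those of \cite{Shih}. Take any cubic superpotential with $n_f$ superfields, and integrate over the zero modes of the auxiliary fields as well. Equation (\ref{defV}) then defines the ordinary scalar potential $V(z)$, including its classical part.

In (\ref{new}), let ${\cal L}_{\rm free}$ be the K\"ahler term alone, and let ${\cal L}_\mu$ contain the linear and quadratic terms of the shifted superpotential. The partition function again has the form (\ref{Zint}), with
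\[
q=i\int\left[G_i\left(W_i(z)+W_{ij}(z)A_j\right)+c.c.\right] .
\]
This is purely imaginary, so $\gamma=1$. Normalizing the zero-mode integral supplies a factor $\zeta^{n_f}$, which restores the form (\ref{Qform}). The bound (\ref{Sob}) holds with a constant $C$ that depends only on the $g_{ijk}$. The proof of (i) and (ii) uses no other properties.

\medskip\noindent
\textbf{Corollary 2.} \textit{Parts (i) and (ii) of Theorem 3 hold, with $\gamma=1$, for the scalar potential $V(z)$ of any interacting renormalizable model of chiral superfields, at all masses, couplings and values of $z$.}

\section{Concluding Remarks}

We have found a common solution of the FAC and PMS equations of the superspace LDE at every odd order, and shown that the two criteria can disagree at second order. The common solution is the loop expansion, which diverges in the O'Raifeartaigh model even with both cutoffs in place. One additional supersymmetric parameter turns the same supergraphs into a convergent sequence. Its limit is the functional integral itself, so it includes all nonperturbative effects present in the cutoff theory.

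These results have three limitations. First, Theorems 2 and 3 hold at fixed $\ell$ and $\Lambda$. The prefactor $K$ and the smallness conditions in (iii) depend on the cutoffs, and we make no claim about interchanging $k\to\infty$ with their removal. Second, at strong coupling and large SUSY breaking, we have not excluded zeros of ${\cal Z}(\zeta)$. In that regime (\ref{rate}) is proved, whereas the convergence of (\ref{Vk}) remains conditional. Third, as in \cite{BDJ}, we fix the variational parameter by its scaling with the order. The bounds give uniform convergence for $\sigma_0\sqrt k\le\omega\le k^\alpha$, with any fixed $1/2<\alpha<1$. Any sequence of FAC or PMS roots in this window therefore converges, but we have not shown that such roots exist.

\appendix

\section{Divergence of the loop expansion}

We prove Theorem 2. Set $\zeta=1$, $a_0=a_1=b_1=0$ and $t=\delta^2$. Let $P$ project on the allowed momenta, and let $\hat\kappa={\rm diag}(1,\kappa)$ act on $A=(A_0,A_1)$. With $n=N/2$, define
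\[
X=\hat\kappa^{1/2}|p|A\in\mathbb C^n \ ,\qquad Y(X)=\hat\kappa^{-1/2}P\,(gA_1^2,\ 2gA_0A_1)\in\mathbb C^n \ .
\]
The map $Y$ is holomorphic and quadratic. Integrating over $G$ in (\ref{Zint}) gives
\begin{equation}
Z(t)=\pi^{-n}\int d^{2n}X\;Q(1,\delta X)\,e^{-S_2(X)-t|Y(X)|^2} \ , \label{Zt}
\end{equation}
where $S_2=|X|^2+{\rm Re}\int b_0A_1^2\ge\gamma|X|^2$. Only the even part of $Q$ contributes, and it is a polynomial in $t$. The formal expansion of $Z(t)$ is $\exp(-\ell^4\sum_Lt^{L-1}V_L)$.

\subsection{A bound uniform in the coupling}

Let $\delta$ be real, and let $w=gA_0A_1^2$. The complex Jacobian of $\delta Y$ is
\[
H=\delta\,\hat\kappa^{-1/2}P\,w''(A)\,\hat\kappa^{-1/2}|p|^{-1} .
\]
Denote its singular values by $s_1,\dots,s_n$.

The free fermion matrix is $\hat\kappa|p|$ times a unitary matrix. The Yukawa matrix consists of $\delta Pw''$ and its conjugate, each multiplied by the antisymmetric spinor tensor. Multiply the full fermion matrix by the inverse of the free one, and conjugate by $\hat\kappa^{1/2}$. This gives $Q^2=\det(1+{\cal H})$, where ${\cal H}$ has the singular values $s_j$, each with multiplicity four. By Weyl's inequality, $|Q|^2\le\prod_j(1+s_j)^4$, and so
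\begin{equation}
|Q|\le2^n\prod_j(1+s_j^2)=2^n\det(1+H^\dagger H) \ .
\end{equation}

Consider the map $y(X)=(X,\delta Y(X))\in\mathbb C^{2n}$. For each set $I$ of $n$ of its components, let $J_I$ be the complex Jacobian determinant of $y_I:\mathbb C^n\to\mathbb C^n$. The Cauchy-Binet formula gives
\[
\det(1+H^\dagger H)=\sum_I|J_I|^2 .
\]
Here $|J_I|^2$ is the real Jacobian of $y_I$. The components of $y_I$ have degree at most two. By B\'ezout's theorem, each point has at most $2^n$ preimages at which $J_I\ne0$.

The action in (\ref{Zt}) is at least $\gamma|y|^2\ge\gamma|y_I|^2$. Changing variables to $y_I$ in each term, we obtain
\begin{equation}
|Z(t)|\le\frac{2^n}{\pi^n}\sum_I\int d^{2n}X\,|J_I|^2e^{-\gamma|y_I|^2}\le\binom{2n}{n}\left(\frac4\gamma\right)^n \qquad\text{for all } t\ge0 \ . \label{bounded}
\end{equation}

\subsection{Analytic continuation}

Scale the real coordinates of $X$ by $\rho>0$. The exponent in (\ref{Zt}) becomes $-\rho^2S_2-t\rho^4|Y|^2$. The resulting integral is jointly analytic in $t$ and $\rho$ for $|\arg\rho^2|<\pi/2$ and $|\arg t\rho^4|<\pi/2$. It is independent of $\rho$, since this is true for real $\rho$. Taking $\rho=e^{-i\arg t/6}$ continues $Z(t)$ to $|\arg t|<3\pi/2$.

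For $|\arg t|\le\pi$ we have ${\rm Re}\,\rho^2\ge1/2$ and ${\rm Re}\,t\rho^4\ge0$. It follows that $Z$ grows at most polynomially in this sector.

Moreover, for ${\rm Re}\,s\ge0$ the remainder of $e^{-s}$ after $j$ Taylor terms is at most $|s|^j/j!$. The Gaussian moments of degree $4j$ are at most $K^j(2j)!$. The remainder of $Z(t)$ after $j$ terms is therefore bounded by
\begin{equation}
K^{j+1}j!\,|t|^j \qquad\text{for } |t|\le1,\ |\arg t|\le\pi \ . \label{Gevrey}
\end{equation}

\subsection{Conclusion}

We use Watson's uniqueness theorem \cite{Hardy}: a function analytic near the vertex of a sector of opening larger than $\pi$, and bounded there by $K^{j+1}j!\,|t|^j$ for all $j$, vanishes identically.

Suppose that $\sum_Lt^{L-1}V_L$ had a positive radius of convergence. The expansion of $Z(t)$ would then converge near zero. By (\ref{Gevrey}) and Watson's theorem, its sum would equal $Z(t)$. The continuation to $|\arg t|<3\pi/2$ would be single valued near zero, and hence everywhere.

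Thus $Z$ would be an entire function of polynomial growth, that is, a polynomial. By (\ref{bounded}) it would be constant. But $Z'(0)=-\ell^4V_2\,Z(0)\ne0$ by (\ref{V2}). This contradiction proves Theorem 2.

\section{Convergence of the modified expansion}

We prove Theorem 3. For parts (i) and (ii) we use only the representation (\ref{Zint}), the form (\ref{Qform}), and the following facts. The polynomial $q$ has degree at most two, with $q(0)=0$ and ${\rm Re}\,q\ge-(1-\gamma)|x|^2$. The cubic form $T$ is real, with $|T|\le C|x|^3$.

The letter $K$ denotes constants independent of $k$, $\omega$, $\delta$ and $x$. For fixed $\gamma$ and $C$, those in the first three subsections are uniform when the coefficients of $q$, $T$ and $Q$ range over bounded sets.

Fix $0<\epsilon\le\gamma/4$ and define
\begin{equation}
u=|x|^2 \ ,\qquad R=1+\frac\epsilon\omega \ ,\qquad u_*=\frac{\gamma\,\omega}{4C^2} \ .
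\end{equation}
The hypothesis $\omega\ge\max(1,\sigma_0\sqrt k)$ implies
\begin{equation}
R\le\frac54 \ ,\qquad \frac k\omega\le\frac{u_*}2 \ ,\qquad \frac{kC^2}{2\omega^2}\le\frac\gamma{16} \ . \label{hyp}
\end{equation}
In particular, powers of $k$ and $\omega$ can be absorbed into a decaying exponential of $u_*$. On the disc $|\delta|\le R$ we have ${\rm Re}\,\zeta\ge1-\epsilon\ge3/4$.

The integral (\ref{Zint}) need not converge for complex $\delta$. We shall replace it by an entire function of $\delta$ that has the same Taylor coefficients through order $k$ and is bounded on this disc.

\subsection{Small and large fields}

Let ${\cal I}(x,\delta)$ be the integrand of (\ref{Zint}), including $\pi^{-N}$, with $\zeta=1+\omega-\omega\delta$. Let ${\cal I}_j(x)$ be its Taylor coefficients in $\delta$. By Wick's theorem,
\[
Z^{(k)}=\sum_{j\le k}\int d^{2N}x\,{\cal I}_j(x) \ .
\]

For $\delta=re^{i\vartheta}$ with $r\le2$, we have $|Q|\le K\omega^N(1+u)^N$. The real part of the exponent satisfies
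\begin{align}
{\rm Re}\left[-\zeta u-q-i\delta T\right]&\le-(\gamma+\omega)u+r\left(\omega u\cos\vartheta+Cu^{3/2}|\sin\vartheta|\right)\nonumber\\
&\le-(\gamma+\omega)u+r\,\omega u\sqrt{1+C^2u/\omega^2} \ . \label{key}
\end{align}

If $u\le u_*$ and $r\le R$, the right-hand side is at most $-\gamma u+\epsilon u+RC^2u^2/2\omega$. Hence
\begin{equation}
\left|e^{-\zeta u-q-i\delta T}\right|\le e^{-\gamma u/2}\qquad\text{for } u\le u_*,\ |\delta|\le R \ . \label{small}
\end{equation}

If $u>u_*$, apply Cauchy's estimate on the circle of radius $r=(1+C^2u/\omega^2)^{-1/2}$. On this circle the right-hand side of (\ref{key}) equals $-\gamma u$. For $j\le k$, (\ref{hyp}) gives
\[
r^{-j}\le e^{kC^2u/2\omega^2}\le e^{\gamma u/16} \ ,\qquad R^j\le e^{\epsilon k/\omega}\le e^{\gamma u_*/8} \ .
\]
Therefore
\begin{align}
\sum_{j\le k}R^j\int_{u>u_*}d^{2N}x\,|{\cal I}_j|
&\le K(k+1)\,\omega^Ne^{\gamma u_*/8}\int_{u>u_*}d^{2N}x\,(1+u)^Ne^{-15\gamma u/16}\nonumber\\
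&\le Ke^{-\gamma u_*/2} \ . \label{large}
\end{align}

Now define the entire functions
\begin{equation}
Z_<(\delta)=\int_{u\le u_*}d^{2N}x\,{\cal I}(x,\delta) \ ,\qquad
\tilde Z(\delta)=Z_<(\delta)+\sum_{j\le k}\delta^j\int_{u>u_*}d^{2N}x\,{\cal I}_j(x) \ .
\end{equation}
The Taylor coefficients of $\tilde Z$ through order $k$ are those of the LDE. We also have $|{\cal I}(x,1)|\le K(1+u)^Ne^{-\gamma u}$. Together with (\ref{large}), this gives
\begin{equation}
\sup_{|\delta|\le R}|\tilde Z(\delta)-Z_<(\delta)|+|\tilde Z(1)-Z|\le Ke^{-\gamma u_*/2}\le Ke^{-\gamma k/\omega} \ . \label{close}
\end{equation}

\subsection{A uniform bound on the disc}

In polar coordinates,
\begin{equation}
Z_<(\delta)=\sum_{j=0}^N\zeta^{N-j}\int_0^{u_*}du\,e^{-\zeta u}f_j(u) \ ,\qquad
f_j(u)=\frac{u^{N-1}}{(N-1)!}\left\langle Q_j(\delta x)\,e^{-q(x)-i\delta T(x)}\right\rangle , \label{polar}
\end{equation}
where the brackets denote the average over the sphere $|x|^2=u$. Odd monomials average to zero, so $f_j$ is entire in $u$. Each $f_j$ is $O(u^{N-1})$ at the origin, and $f_0^{(N-1)}(0)=1$.

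For $l\le N+1$, $u\le u_*$ and $|\delta|\le R$,
\[
|e^{-\zeta u}f_j^{(l)}(u)|\le K(1+u)^Ke^{-\gamma u/2} \ .
\]
For $u\le1$ this follows from analyticity and ${\rm Re}\,\zeta>0$. For $u\ge1$, each derivative produces at most a power of $u$, and (\ref{small}) applies.

Integrate the $j$th term of (\ref{polar}) by parts $N-j+1$ times. It becomes
\[
\sum_{l=0}^{N-j}\zeta^{N-j-l-1}\left[f_j^{(l)}(0)-e^{-\zeta u_*}f_j^{(l)}(u_*)\right]+\frac1\zeta\int_0^{u_*}du\,e^{-\zeta u}f_j^{(N-j+1)}(u) \ .
\]
After summing over $j$, the terms at $u=0$ give $1+O(1/|\zeta|)$. The integrals are $O(1/|\zeta|)$. Since $3/4\le|\zeta|\le4\omega$, the terms at $u_*$ are $O(e^{-\gamma u_*/4})$. With (\ref{close}), we conclude that
\begin{equation}
|\tilde Z(\delta)-1|\le\frac K{|\zeta|}+Ke^{-\gamma u_*/4}\qquad\text{for } |\delta|\le R \ . \label{disc}
\end{equation}
The same calculation with $\delta=1$, $u_*=\infty$ and $\zeta$ an independent variable gives
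\begin{equation}
|{\cal Z}(\zeta)-1|\le\frac K{|\zeta|}\qquad\text{for } {\rm Re}\,\zeta\ge1-\frac\gamma4 \ . \label{half}
\end{equation}

\subsection{Proof of part (i)}

If $f$ is analytic on $|\delta|\le R$, its value at $\delta=1$ differs from that of its Taylor polynomial of degree $k$ by at most
\begin{equation}
\frac{R^{-k}}{R-1}\,\sup|f|\le\frac\omega\epsilon\,e^{-4\epsilon k/5\omega}\,\sup|f| \ . \label{Cauchy}
\end{equation}
Here we used $\ln(1+s)\ge4s/5$ for $0\le s\le1/4$. By (\ref{disc}), $\tilde Z$ is bounded on the disc, uniformly in $k$ and $\omega$. Taking $f=\tilde Z$ and $\epsilon=\gamma/4$, and using (\ref{close}), we obtain (\ref{mainZ}).

\subsection{Proof of part (ii)}

By (\ref{half}), ${\cal Z}$ has only finitely many zeros with ${\rm Re}\,\zeta\ge1-\gamma/4$. Under the hypothesis of (ii), we can therefore choose $\epsilon$ so that $|{\cal Z}|$ is bounded away from zero on ${\rm Re}\,\zeta\ge1-\epsilon$. The branch of $\ln{\cal Z}$ that vanishes at infinity is analytic and bounded there. It is the branch that defines $V$.

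We claim that
\begin{equation}
\sup_{|\delta|\le R}\left|\tilde Z(\delta)-{\cal Z}(\zeta(\delta))\right|\to0\qquad\text{as }\omega\to\infty \ , \label{unif}
\end{equation}
uniformly in the admissible $k$. Fix a large number $r_0$.

Where $|\zeta|\ge r_0$, the difference is at most $K/r_0+Ke^{-\gamma u_*/4}$, by (\ref{disc}) and (\ref{half}).

Where $|\zeta|\le r_0$, we have $|\delta-1|\le(r_0+1)/\omega\to0$, while $u_*\to\infty$. By (\ref{small}), the integrands of $Z_<(\delta)$ and ${\cal Z}(\zeta)$ are both bounded by $K(r_0)(1+u)^Ne^{-\gamma u/2}$. At each $x$, their difference tends to zero uniformly in $\zeta$. Dominated convergence and (\ref{close}) show that the difference in (\ref{unif}) tends to zero in this region. Since $r_0$ is arbitrary, the claim follows.

For $\omega\ge\omega_0$, the ratio $\tilde Z(\delta)/{\cal Z}(\zeta(\delta))$ is thus within $1/2$ of one. Hence $\ln\tilde Z$ is analytic and uniformly bounded on $|\delta|\le R$. Its Taylor coefficients through order $k$ depend only on those of $\tilde Z$ through order $k$, so they are the coefficients of $-\ell^4V(\delta)$. Applying (\ref{Cauchy}) to $\ln\tilde Z$ and using (\ref{close}) gives (\ref{mainV}), with $\lambda=4\epsilon/5$.

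\subsection{Proof of part (iii)}

We first show that ${\cal Z}(\zeta)=1$ exactly when $b_0=b_1=0$. By (\ref{polar}) with $\delta=1$ and $u_*=\infty$,
\[
\zeta^{-N-1}{\cal Z}(\zeta)=\int_0^\infty du\,e^{-\zeta u}f(u) \ ,
\]
where $f$ is the sum over $j$ of the $(j+1)$-fold integrals of $f_j$ from zero. The function $f$ is entire, and its derivatives at zero are the coefficients of the large-$\zeta$ expansion of the left-hand side. The large-$\zeta$ expansion of ${\cal Z}$ is the perturbation series in $a_i$ and $g$. It reduces to $1$, because all vacuum supergraphs vanish when $b_i=0$ \cite{vac}. Hence $f=u^N/N!$ and ${\cal Z}=1$.

Now let $b_i$ and $\bar b_i$ be small independent complex numbers. The bound (\ref{half}) is uniform in these variables, so $|{\cal Z}-1|<1/2$ for large $|\zeta|$. On the remaining compact part of the half-plane ${\rm Re}\,\zeta\ge1-\gamma/4$, the same inequality holds for small enough $b_i,\bar b_i$, by continuity. The proof of (ii) then applies with $\epsilon=\gamma/4$, uniformly on a polydisc. This proves the first statement of (iii) and Corollary 1.

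Finally, let $g\to0$ at fixed $\mu_i$. Then ${\cal Z}(\zeta)$ tends to its Gaussian value, uniformly on compact subsets of the half-plane, and (\ref{half}) is uniform in $g$. The Gaussian value has no zeros there. Its bosonic factor is the integral of a Gaussian whose quadratic form has positive real part. Its fermionic factor is a product of terms $\zeta^2+s^2$ with $s$ real. Hence ${\cal Z}$ has no zeros with ${\rm Re}\,\zeta\ge1-\gamma/4$ when $|g|$ is small enough. This completes the proof of Theorem 3.

\end{document}
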